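\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Half-turns and homeomorphisms with negative Jacobian]
{A short construction of orientation preserving homeomorphisms
with a.e.\ negative Jacobian and a given modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26B10; Secondary 26B05, 26B35, 46E35}
\keywords{approximate Jacobian, measure preserving homeomorphisms,
modulus of continuity, Lusin property}

\begin{document}

\begin{abstract}
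Goldstein and Haj\l asz found a homeomorphism of the cube that fixes the
boundary, has the Lusin property (N), has negative approximate Jacobian
a.e., and, together with its inverse, admits a given modulus of continuity
close to the Lipschitz one. We give a short and elementary proof of their
theorem. The homeomorphism is a single infinite composition of half-turns
of boxes. It is moreover measure preserving, and one of the assumptions on
the modulus is no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
A homeomorphism of the cube $Q=[0,1]^n$ that fixes the boundary preserves
orientation, so its Jacobian is non-negative wherever the classical
derivative exists, see \cite[Theorem~5.22]{HK}. In dimensions $n\geq 2$,
which we assume throughout, the approximate derivative is subject to no
such restriction.

Recall that $F:Q\to\R^n$ is \emph{approximately differentiable} at $x$ if,
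for some matrix $\ap DF(x)$,
$$
F(y)=F(x)+\ap DF(x)(y-x)+o(|y-x|)
$$
as $y\to x$ within a measurable set that has density one at $x$. We then
write $J_F(x)=\det\ap DF(x)$. The \emph{Lusin property (N)} means that
$|F(E)|=0$ whenever $|E|=0$, where $|E|$ is the Lebesgue measure of $E$.

Goldstein and Haj\l asz \cite{GH1} constructed a measure preserving
homeomorphism of $Q$ that fixes $\partial Q$ and whose approximate
derivative equals a fixed reflection a.e. Together with Grochulska
\cite{GGH}, they later showed that the reflection can be replaced by any
measurable field $T$ of invertible matrices with $\int_Q|\det T|=1$ (the
homeomorphism then preserves null sets instead of the measure). Neither
theorem provides a modulus of continuity. This was the subject of
\cite{GH2}, where the derivative is not prescribed and only the sign of
the Jacobian is. Our purpose is to give a simple proof of the main theorem
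of \cite{GH2}, in the following stronger form.

\begin{theorem}\label{main}
Let $\phi:[0,\infty)\to[0,\infty)$ be a function such that
\begin{itemize}
\item[(1)] $\phi$ is continuous, strictly increasing and concave, with
$\phi(0)=0$,
\smallskip
\item[(2)] $\displaystyle\int_0^1\frac{ds}{\phi(s)}<\infty$.
\end{itemize}
Then there is a homeomorphism $F$ of $Q$ onto $Q$ with the following
properties:
\begin{itemize}
\item[(a)] $F|_{\partial Q}=\id$,
\item[(b)] $F$ is measure preserving, and so has the Lusin property (N),
\item[(c)] $F$ is approximately differentiable with $J_F=-1$ almost
everywhere,
\item[(d)] for all $x,y\in Q$,
$$
|F(x)-F(y)|+|F^{-1}(x)-F^{-1}(y)|\leq
\frac{C(n)}{\phi(\sqrt n)}\,\phi(|x-y|).
$$
\end{itemize}
\end{theorem}

In \cite[Theorem~1.2]{GH2} it is also assumed that $t^{-\alpha}\phi(t)$
increases on $(0,1)$ for some $\alpha\in(0,1)$, and in place of (b) and (c)
one obtains the property (N) and $J_F<0$ a.e. The basic examples are
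$\phi(t)=t^\beta$ with $0<\beta<1$, and moduli equal to $t\log^2t$ for
small $t$. For the latter, $F$ is bi-H\"older with all exponents below one.

\subsection{How to prove the main result}
Suppose that we want to reflect a rectangle in its vertical midline.
Rotating it by $\pi$ does this, up to an error which is the reflection in
the horizontal midline. That error maps the left half and the right half
of the rectangle each onto itself. Thus one half-turn reduces our task to
the same task for two smaller rectangles. If we go on halving and turning,
the error is confined to smaller and smaller rectangles, and the
compositions of the half-turns converge to the desired reflection.

To work with homeomorphisms, we turn only a slightly smaller concentric
core of each box, and interpolate to the identity in the thin frame around
it. The frame is then cut into very small boxes, which take part in the
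next steps along with the two halves of the core. The distortions created
in the frames could now accumulate, and we prevent this by one rule:
\emph{at step $k$, a box is turned only if the distortion of the current
map on it is below a threshold}. The thresholds are dictated by $\phi$ and
tend to infinity. Condition (2) lets us make the measures of the frames
summable, so almost every point lies in only finitely many frames. At such
a point the distortion stops growing, hence from some step on its box is
always turned. Consequently the limit map agrees there with a reflection
followed by a bi-Lipschitz map of Jacobian one.

The idea of obtaining a reflection on a set of positive measure by
rearranging nested boxes is due to Goldstein and Haj\l asz \cite{GH1}.
Tying the widths of the gaps to the values of $\phi^{-1}$ along a geometric
sequence comes from \cite{GH2}. Area preserving rotation along concentric
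squares is familiar from Depauw's example \cite{D}, and half-turns have
been used to exchange adjacent squares, see \cite[Section~4.1]{BZ} and
compare \cite{BG}. A related rotation that is cut off near the boundary
appears in \cite[Section~2.2]{P}.

The proof in \cite{GH2} involves two infinite constructions. The first one
reflects a Cantor set and is carried out for an auxiliary modulus
$\psi=o(\phi)$. The second one repeatedly makes the map affine on small
balls and inserts copies of the first map there. Each has its own
continuity estimate, and the property (N) needs a further argument. The
rule above leaves us with one limit and a one-line continuity estimate.
There is no auxiliary modulus and no linearization, and the property (N)
is automatic.

\subsection{Structure of the paper}
Section~\ref{aux} contains the notation and two lemmata: one produces the
interpolated half-turn, and the other the widths of the frames.
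Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Auxiliary lemmata}\label{aux}

A \emph{box} is a product of $n$ non-degenerate compact intervals. We use
the following textbook facts (see \cite{EG}). A Lipschitz map $f$ on a box
is differentiable a.e., and its Lipschitz constant is the essential
supremum of the operator norm $\|Df\|$. Bi-Lipschitz maps satisfy
$|f(E)|=\int_E|\det Df|$, and the chain rule holds for them a.e.

For a box $B$, let $\cG(B)$ be the set of bi-Lipschitz homeomorphisms $f$
of $B$ onto $B$ such that $f|_{\partial B}=\id$ and $\det Df=1$ a.e. This
is a group of measure preserving maps. The \emph{distortion} of
$f\in\cG(B)$ on a box $P\subset B$ is
$$
M(f,P)=\esssup_{x\in P}\,
\max\big\{\|Df(x)\|,\ \|Df(x)^{-1}\|\big\}\geq 1.
$$
Thus $f$ is $M(f,P)$-Lipschitz on $P$, and $f^{-1}$ is $M(f,B)$-Lipschitz
on $B$.

A \emph{brick} is a box $B$ together with an ordering of the coordinate
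directions for which the edge lengths satisfy
$a_1\geq a_2\geq\dots\geq a_n\geq a_1/2$. In particular
\begin{equation}\label{diam}
\diam B\leq 2\sqrt n\,|B|^{1/n}.
\end{equation}
Every box can be cut into finitely many arbitrarily small bricks: for a
small $h>0$, divide each edge into equal parts of length between $h$ and
$2h$.

Let $H_1$ and $H_2$ be the hyperplanes through the center of a brick $B$
that are orthogonal to its first and second direction. Denote by $\rho_B$
the reflection in $H_1$, and by $\tau_B$ the composition of the two
(commuting) reflections in $H_1$ and $H_2$. We call $\tau_B$ the
\emph{half-turn} of $B$. Both $\rho_B$ and $\tau_B$ map $B$ onto itself.

Given $\delta\in(0,1)$, the \emph{core} of $B$ is the concentric box
obtained by scaling $B$ by the factor $1-\delta$. The rest of $B$ is the
\emph{frame}; its closure can be cut into finitely many boxes, and its
measure is at most $n\delta|B|$. The hyperplane $H_1$ cuts the core into
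two boxes, the \emph{children} of $B$. They become bricks when the first
direction is moved to the last place, because
$a_2\geq\dots\geq a_n\geq a_1/2\geq a_2/2$. The center of a child $B'$ lies
on $H_2$, so $\rho_{B'}$ is the reflection in $H_2$. This gives the
identity on which the proof rests:
\begin{equation}\label{key}
\tau_B\circ\rho_{B'}=\rho_B
\qquad\text{for each child $B'$ of $B$.}
\end{equation}

\begin{lemma}\label{twist}
There is $L=L(n)\geq1$ with the following property. For every brick $B$
and every $\delta\in(0,1)$, there is $T\in\cG(B)$ such that $T=\tau_B$ on
the core of $B$ and $M(T,B)\leq L/\delta$.
\end{lemma}

\begin{proof}
We may assume that $B=[-1,1]^n$ and $\tau_B(p,z)=(-p,z)$ for
$(p,z)\in\R^2\times\R^{n-2}$. Indeed, conjugation by the affine map that
takes the $i$-th edge of this cube to the $i$-th edge of a given brick
preserves the Jacobian and at most doubles the distortion.

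Let $\gamma:\R\to\partial[-1,1]^2$ be a counterclockwise arc length
parametrization. It has period $8$, and
$$
\gamma(s+4)=-\gamma(s),\qquad \det(\gamma,\gamma')=1\ \text{ a.e.}
$$
Write $x\in B$ as $x=(r\gamma(s),z)$ with $0\leq r\leq 1$, and put
$$
T(x)=\big(r\gamma(s+\theta(x)),\,z\big),\qquad
\theta(x)=4\min\Big\{1,\frac{1-|x|_\infty}{\delta}\Big\},
$$
where $|x|_\infty=\max_i|x_i|$. Then $T=\id$ on $\partial B$ and $T=\tau_B$
on the core. The function $\theta$ depends only on $r$ and $z$, which $T$
preserves. Hence $T$ is a bijection, and $T^{-1}$ is given by the same
formula with $-\theta$ in place of $\theta$.

Let $x_i=(p_i,z_i)\in B$ and $p_i=r_i\gamma(s_i)$, $i=1,2$, with
$r_1\leq r_2$. Then
\begin{equation}\label{polar}
|p_2-p_1|\approx (r_2-r_1)+r_1\dist(s_2-s_1,8\Z),
\end{equation}
meaning that each side is at most an absolute constant times the other.
This holds because
$$
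p_2-p_1=(r_2-r_1)\gamma(s_2)+r_1\big(\gamma(s_2)-\gamma(s_1)\big),
$$
while $r_2-r_1\leq|p_2-p_1|$ and
$|\gamma(s_2)-\gamma(s_1)|\approx\dist(s_2-s_1,8\Z)$. Applying $T$ or
$T^{-1}$ to both points changes the right hand side of \eqref{polar} by at
most $|\theta(x_2)-\theta(x_1)|\leq 4|x_2-x_1|/\delta$. Therefore $T$ and
$T^{-1}$ are $C/\delta$-Lipschitz with an absolute constant $C$.

Finally, the coordinate map $(r,s,z)\mapsto(r\gamma(s),z)$ has Jacobian
$r$ a.e. In these coordinates $T$ is the shear
$(r,s,z)\mapsto(r,s+\theta(r,z),z)$, which has Jacobian one and preserves
$r$. Thus $\det DT=1$ a.e.
\end{proof}

From now on $q=2^{-1/n}$. Note that by (1) the function $\phi(t)/t$ is
non-increasing.

\begin{lemma}\label{scales}
Suppose that $\phi$ satisfies (1), (2) and $\phi(\sqrt n)=\sqrt n$. Define
$\sqrt n=t_0>t_1>\dots\to0$ and $1=\Lambda_0\leq\Lambda_1\leq\dots$ by
$$
\phi(t_k)=\sqrt n\,q^k,\qquad \Lambda_k=\frac{\phi(t_k)}{t_k}.
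$$
Then there are $\delta_k\in(0,1)$ such that $\sum_k\delta_k<\infty$ and
$\delta_k\Lambda_k\to\infty$.
\end{lemma}

\begin{proof}
The inequality $\Lambda_k\leq\Lambda_{k+1}$ says that $t_{k+1}\leq qt_k$,
so
$$
\int_{t_{k+1}}^{t_k}\frac{ds}{\phi(s)}\geq
\frac{t_k-t_{k+1}}{\phi(t_k)}\geq\frac{1-q}{\Lambda_k}.
$$
By (2), the tails $\sigma_k=\sum_{j\geq k}1/\Lambda_j$ are finite and tend
to zero. We enlarge the terms of this series by the classical device also
used in \cite{GH2}, setting
$$
\delta_k=\frac{1}{2\Lambda_k\sqrt{\sigma_k}}
=\frac{\sigma_k-\sigma_{k+1}}{2\sqrt{\sigma_k}}
\leq\sqrt{\sigma_k}-\sqrt{\sigma_{k+1}}.
$$
Then $\sum_k\delta_k<\infty$ and $\delta_k\Lambda_k\to\infty$. Also
$\delta_k\leq1/2$, since $\Lambda_k^2\sigma_k\geq\Lambda_k\geq1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Multiplying $\phi$ by a constant does not affect the statement, so we
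assume that $\phi(\sqrt n)=\sqrt n$ and take $t_k$, $\Lambda_k$, $\delta_k$
from Lemma~\ref{scales}.

\subsection*{The construction}
We define inductively maps $F_k\in\cG(Q)$ and partitions $\cP_k$ of $Q$
into finitely many bricks with disjoint interiors, such that
\begin{gather}
M(F_k,Q)\leq L\Lambda_k,\label{global}\\
M(F_k,B)\,|B|^{1/n}\leq q^k\qquad\text{for all $B\in\cP_k$.}\label{local}
\end{gather}
Cores, frames and children of bricks in $\cP_k$ are always taken with
$\delta=\delta_k$.

Start with $F_0=\id$ and $\cP_0=\{Q\}$. Given $F_k$ and $\cP_k$, call
$B\in\cP_k$ \emph{active} if
$$
M(F_k,B)\leq\delta_k\Lambda_k .
$$
Let $T_k$ be the map from Lemma~\ref{twist} on each active brick and the
identity on the other bricks. These finitely many pieces fix the boundaries
of the bricks, so $T_k\in\cG(Q)$. Put
$$
F_{k+1}=F_k\circ T_k .
$$
On an active brick $B$ the chain rule gives
$M(F_{k+1},B)\leq\delta_k\Lambda_k\cdot L/\delta_k=L\Lambda_k$, and on the
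other bricks $F_{k+1}=F_k$. Since $\Lambda_k\leq\Lambda_{k+1}$, this proves
\eqref{global} for $k+1$.

The partition $\cP_{k+1}$ consists of the children of all bricks
$B\in\cP_k$, active or not, and of bricks into which we cut the frames. On
a child $B'$ of $B$ the map $T_k$ is an isometry into $B$, namely $\tau_B$
or $\id$. Hence
\begin{equation}\label{child}
M(F_{k+1},B')\leq M(F_k,B).
\end{equation}
As $|B'|\leq|B|/2=q^n|B|$, the children satisfy \eqref{local} for $k+1$.
The bricks in the frames satisfy it as well if we take them small enough,
because $M(F_{k+1},Q)<\infty$. This completes the induction.

\subsection*{Proof of (a), (b) and (d)}
The map $T_k$ takes each $B\in\cP_k$ onto itself. Therefore
$|F_{k+1}-F_k|\leq M(F_k,B)\diam B$ on $B$, and
$|F_{k+1}^{-1}-F_k^{-1}|\leq\diam B$ on $F_k(B)$. By \eqref{diam} and
\eqref{local}, both bounds are at most $2\sqrt n\,q^k=2\phi(t_k)$. Thus
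$F_k$ and $F_k^{-1}$ converge uniformly. Their limits are continuous and
inverse to each other, so $F=\lim F_k$ is a homeomorphism of $Q$ onto $Q$.
It satisfies (a), and
\begin{equation}\label{tail}
\sup_Q|F^{\pm1}-F_k^{\pm1}|\leq\frac{2\phi(t_k)}{1-q}.
\end{equation}

For continuous $u:Q\to\R$, the equality $\int_Qu\circ F_k^{-1}=\int_Qu$
passes to the limit. Hence $|F(E)|=|E|$ for all Borel sets $E\subset Q$,
which gives (b).

Let $x,y\in Q$ and $t=|x-y|>0$. Choose $k$ with $t_{k+1}<t\leq t_k$. Then
$\Lambda_kt\leq\phi(t)$ and $q\phi(t_k)=\phi(t_{k+1})\leq\phi(t)$, so
\eqref{global} and \eqref{tail} yield
$$
|F^{\pm1}(x)-F^{\pm1}(y)|\leq L\Lambda_kt+\frac{4\phi(t_k)}{1-q}
\leq\Big(L+\frac{4}{q(1-q)}\Big)\phi(t).
$$
This is (d).

\subsection*{Proof of (c)}
The frames of the bricks in $\cP_k$ have total measure at most
$n\delta_k$, and $\sum_k\delta_k<\infty$. By the Borel--Cantelli lemma,
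almost every $x\in Q$ lies in only finitely many frames. Fix such a point
$x$ that is not on the boundary of any brick of any $\cP_k$, and let $B_k$
be the brick of $\cP_k$ that contains it.

For all large $k$ the brick $B_{k+1}$ is a child of $B_k$, so the sequence
$M(F_k,B_k)$ is bounded by \eqref{child}. Since
$\delta_k\Lambda_k\to\infty$, there is $m$ such that for every $k\geq m$
the brick $B_k$ is active and $B_{k+1}$ is its child. For these $k$ the
point $\rho_{B_{k+1}}(x)\in B_{k+1}$ lies in the core of $B_k$, where
$T_k=\tau_{B_k}$. By \eqref{key},
$$
F_{k+1}\big(\rho_{B_{k+1}}(x)\big)
=F_k\big(\tau_{B_k}(\rho_{B_{k+1}}(x))\big)
=F_k\big(\rho_{B_k}(x)\big).
$$
So the sequence $F_k(\rho_{B_k}(x))$, $k\geq m$, is constant. It converges
to $F(x)$, because $F_k\to F$ uniformly and
$|\rho_{B_k}(x)-x|\leq\diam B_k\to0$. Hence $F(x)=F_m(\rho_{B_m}(x))$.

We have shown that almost all of $Q$ is covered by the countably many
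compact sets
$$
E_{m,B}=\{x\in B:\ F(x)=F_m(\rho_B(x))\},\qquad m\geq0,\quad B\in\cP_m .
$$
The map $F_m\circ\rho_B$ is Lipschitz on $B$ and has Jacobian $-1$ a.e.,
since $F_m\in\cG(Q)$ and $\rho_B$ is a reflection. Thus almost every
$x\in E_{m,B}$ is a density point of $E_{m,B}$ at which $F_m\circ\rho_B$ is
differentiable with Jacobian $-1$. At such a point $F$ is approximately
differentiable and $J_F(x)=-1$. This proves (c), and with it the theorem.
\hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BZ}
S.~Bianchini and M.~Zizza,
\emph{Properties of mixing BV vector fields},
arXiv:2110.03581.

\bibitem{BG}
Y.~Brenier and W.~Gangbo,
\emph{$L^p$ approximation of maps by diffeomorphisms},
Calc. Var. Partial Differential Equations \textbf{16} (2003), 147--164.

\bibitem{D}
N.~Depauw,
\emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en
dehors d'un hyperplan},
C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 249--252.

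\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy,
\emph{Measure theory and fine properties of functions},
CRC Press, Boca Raton, 1992.

\bibitem{GGH}
P.~Goldstein, Z.~Grochulska and P.~Haj\l asz,
\emph{Constructing diffeomorphisms and homeomorphisms with prescribed
derivative},
arXiv:2312.13078.

\bibitem{GH1}
P.~Goldstein and P.~Haj\l asz,
\emph{A measure and orientation preserving homeomorphism with approximate
Jacobian equal $-1$ almost everywhere},
Arch. Ration. Mech. Anal. \textbf{225} (2017), 65--88; arXiv:1510.05575.

\bibitem{GH2}
P.~Goldstein and P.~Haj\l asz,
\emph{Modulus of continuity of orientation preserving approximately
differentiable homeomorphisms with a.e.\ negative Jacobian},
Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 147--170; arXiv:1701.04348.

\bibitem{HK}
S.~Hencl and P.~Koskela,
\emph{Lectures on mappings of finite distortion},
Lecture Notes in Math. 2096, Springer, Cham, 2014.

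\bibitem{P}
U.~Pappalettera,
\emph{Failure of the weak Sard property without anomalous dissipation},
arXiv:2607.27044.

\end{thebibliography}

\end{document}
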